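\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,slashed,cite}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ul}{\underline}
\newcommand{\bs}{\boldsymbol}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fs}{\slashed F}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf All parallel flux solutions of\\[4pt] eleven-dimensional supergravity}

\vspace{25pt}
{\bf Abstract}
\end{center}
\noindent
We classify, locally, the solutions of eleven-dimensional supergravity whose four-form is covariantly constant. This extends the classification of symmetric space solutions by Figueroa-O'Farrill and Wulff by removing every assumption on the Riemann tensor. A solution with non-zero parallel flux is either a Brinkmann wave or a product of Einstein manifolds in one of ten explicit families. We determine which solutions are supersymmetric and show that only $AdS_4\times S^7$, $AdS_7\times S^4$ and pp-waves can preserve more than 16 supersymmetries. For symmetric spaces our normal forms correct the known count of flux moduli.

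\tableofcontents

\section{Introduction}
Many of the basic solutions of eleven-dimensional supergravity \cite{CJS} have a parallel four-form, $\nabla F=0$. Examples are the Freund--Rubin compactifications \cite{FR,DNP}, compactifications on K\"ahler--Einstein spaces \cite{Dolan,PvN,MTV}, near-horizon limits of intersecting branes \cite{BPS} and all maximally supersymmetric backgrounds \cite{FP}. In this paper we find every solution with this property.

The answer is known if the Riemann tensor is also parallel, so that spacetime is locally symmetric. That classification was begun by Figueroa-O'Farrill \cite{FOF} and completed by Wulff \cite{Wulff}, who lists 99 AdS geometries besides the Cahen--Wallach waves. Their supersymmetry was determined in \cite{HL,Wulff}, and there are partial analogues in ten dimensions \cite{FH,WulffII}. Beyond symmetric spaces, products of two manifolds were studied in \cite{ACT,CG,CCS}. These papers allow non-parallel flux, but they start from a product metric and an ansatz for $F$.

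We assume only $\nabla F=0$. No isometries, product structure or AdS factor are put in. The main result is the following.\footnote{All statements are local. Spacetime is replaced by a simply connected neighbourhood of a point, small enough that the holonomy algebra does not decrease on shrinking it further. Fluxes that are not parallel, such as Englert's \cite{Englert}, are not covered.}

\begin{quote}
\emph{A solution with $\nabla F=0$ is a Ricci-flat spacetime with $F=0$, a wave of the form (\ref{wave}), or a member of one of the ten families in table \ref{tab:all}. Conversely, all of these are solutions.}
\end{quote}

In the table $L_n$ is any Lorentzian Einstein manifold of negative curvature, $X_n$ any Riemannian Einstein manifold, $K_n$ any product of K\"ahler--Einstein manifolds and $Y_n$ any Ricci-flat manifold, all of real dimension $n$. A Ricci-flat K\"ahler manifold of complex dimension $n$, possibly flat, is denoted $CY_n$. The Einstein constants are fixed by the flux. One consequence is that, except for the waves, parallel flux never has legs on a factor of holonomy $G_2$, $Spin(7)$, $SU(4)$, $Sp(2)$ or $Sp(2)Sp(1)$, although each of these has parallel four-forms.

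\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{rlcc}
&Solution&Flux&$F$ moduli\\ \hline
1.&$L_7\times\ul{X_4}$&(\ref{sol1})&0\\
2.&$\ul{L_4}\times X_7$&(\ref{sol2})&0\\
3.&$\ul{AdS_3\times S^3\times S^3\times\R}\times\R$,\quad $\ul{AdS_3\times S^3\times\R}\times Y_4$&(\ref{sol3})&1, 0\\
4.&$AdS_2\times\ul{SU(4)/SO(4)}$&(\ref{sol4})&0\\
5.&$L_5\times\ul{K_6}$,\quad $AdS_3\times\ul{K_8}$&(\ref{sol56})&2, 4\\
6.&$\ul{AdS_2\times K_4}\times X_5$,\quad $\ul{AdS_2\times K_6}\times X_3$&(\ref{sol56})&2, 4\\
7.&$AdS_3\times\ul{S^2\times S^2\times CY_2}$&(\ref{sol7})&2\\
8.&$\ul{AdS_2\times S^2\times CY_2}\times S^3(\R^3)$&(\ref{sol8})&2\\
9.&$\ul{AdS_2\times K_6\times\R^2}\times\R$&(\ref{sol9})&2\\
10.&$\ul{AdS_2\times S^2\times S^2\times CY_2}\times\R$&(\ref{sol10})&1/1/1
\end{tabular}
\caption{Solutions with parallel flux other than waves. As in \cite{Wulff}, factors carrying flux are underlined. Moduli are counted up to scale, with $K_n$ a product of surfaces. Family 10 has three branches, two of which require a flat $CY_2$.}
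\label{tab:all}
\end{table}

Many members of these families are known, and the idea of replacing a factor by another with the same parallel forms is used in \cite{FOF,FH}. What is new is that the list is complete for arbitrary curvature. The proof does not use the lists of solutions in \cite{FOF,Wulff}, and taking all factors symmetric gives a shorter derivation of the symmetric classification.

It also corrects that classification. For $AdS_2\times S^2\times S^2\times T^5$, solution 43 of \cite{Wulff}, six branches with up to three moduli are listed there. Up to isometry we find exactly three branches with one modulus each.\footnote{The sixth branch in \cite{Wulff} contains the term $\sigma_2\wedge(g_{12}\omega_-+g_{13}\mathrm{Re}\,\Omega_+)$. By (\ref{four}) it solves the Einstein equation only if $g_{12}g_{13}=0$. The other extra parameters are removed by rotating the torus.} We also repair the argument that $AdS_2\times S^2\times T^7$ has a direction without flux, which in \cite{Wulff} rests on a sign error.

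Our second result is that the supersymmetric solutions with $F\neq0$ are exactly those of table \ref{tab:susy}. Their symmetric members are the ones found in \cite{Wulff}, and $AdS_3\times S^2\times S^2\times CY_2$ appears in \cite{Kelekci}. It follows that \emph{a solution with parallel flux and more than 16 supersymmetries is $AdS_4\times S^7$, $AdS_7\times S^4$ or a (possibly flat) pp-wave.} This complements the rigidity theorem of \cite{BGS}, which does not assume $\nabla F=0$ but requires more than 26 supersymmetries and a flux supported on at most six spacelike directions.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{clll}
Family&Solution&Condition&Supersymmetries\\ \hline
1, 2&$L_7\times X_4$,\quad $L_4\times X_7$&Killing spinors on $L$, $X$&$N_LN_X$\\
3&$AdS_3\times S^3\times S^3\times\R^2$&&16\\
3&$AdS_3\times S^3\times\R\times CY_2$&&8 (16 if flat)\\
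5&$AdS_3\times S^2\times CY_3$&$F=f\sigma\wedge\omega$&8\\
6&$AdS_2\times CY_3\times S^3$&$F=f\nu\wedge\omega$&8\\
7&$AdS_3\times S^2\times S^2\times CY_2$&$c=0$&8\\
8&$AdS_2\times S^2\times CY_2\times S^3(\R^3)$&$c=0$&8\\
10&$AdS_2\times S^2\times S^2\times CY_2\times\R$&branch $(+,+)$&8\\
&waves&a parallel spinor&from $N_0$ to $2N_0$
\end{tabular}
\caption{Supersymmetric solutions. $N_L$ and $N_X$ count geometric Killing spinors on the factors, and $N_0$ counts parallel spinors annihilated by the null vector of the wave.}
\label{tab:susy}
\end{table}

Section \ref{sec:sol} solves the field equations and section \ref{sec:susy} the Killing spinor equation. Appendix \ref{app} contains an algebraic argument needed for the Ricci-flat factors.

\section{Parallel flux solutions of eleven-dimensional supergravity}\label{sec:sol}
For parallel $F$ the field equations become\footnote{The metric is mostly plus, spheres have positive Ricci curvature and $\langle\alpha,\beta\rangle=\frac1{n!}\alpha^{a_1\cdots a_n}\beta_{a_1\cdots a_n}$. Vectors and one-forms are identified.}
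\begin{equation}
R_{ab}=\tfrac12T(F)_{ab}-\tfrac16|F|^2g_{ab}\,,\qquad F\wedge F=0\,,\qquad\text{where}\quad T(\alpha)_{ab}=\langle i_a\alpha,i_b\alpha\rangle\,.
\label{eom}
\end{equation}
We assume $F\neq0$. By the de Rham--Wu theorem \cite{Wu}, a non-degenerate parallel distribution splits spacetime into a product. A parallel form on a product is a sum of wedge products of parallel forms on the factors.

We first show that \emph{the holonomy algebra $\mathfrak h$ either fixes a timelike or null vector, or contains an element with a non-zero real eigenvalue.} Let $V$ be an invariant Lorentzian subspace of minimal dimension. If $V$ is a timelike line, it is fixed. If $\dim V>1$ and $\mathfrak h$ acts irreducibly, it acts as all of $\mathfrak{so}(V)$ by a theorem of Di Scala and Olmos \cite{DO}, and this contains boosts. Otherwise $V$ has a proper invariant subspace $U$, which is degenerate by minimality. Then $U\cap U^\perp$ is an invariant null line, which is either fixed pointwise or rescaled. This proves the claim.

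Suppose that there is a parallel timelike or null vector $k$, so that $R_{ab}k^b=0$. If $k$ is a timelike unit vector, write $F=k\wedge E+B$ with $E,B$ spatial. Then $R_{ab}k^ak^b=\frac13|E|^2+\frac16|B|^2$ forces $F=0$. So $k$ is null. In a null frame with $k=e^-$ write
\begin{equation}
F=e^+\wedge\chi+e^+\wedge e^-\wedge\alpha+e^-\wedge\varphi+G\,,
\label{nullframe}
\end{equation}
with $\chi,\alpha,\varphi,G$ transverse. Both $R_{++}=\frac12|\chi|^2$ and $R_{+-}$ vanish. With $\chi=0$ the latter is $-\frac13|\alpha|^2-\frac16|G|^2$. Hence $F=k\wedge\varphi$, and (\ref{eom}) reduces to $R_{ab}=\frac12|\varphi|^2k_ak_b$.

Write $k=du$ and let $H$ be constant along $k$. Adding $H\,du^2$ to the metric shifts the Christoffel symbols by $k^ck_{(a}\partial_{b)}H-\frac12k_ak_b\partial^cH$. This keeps $k$ and $F$ parallel and shifts $R_{ab}$ by $-\frac12\Delta H\,k_ak_b$, where $\Delta$ is the Laplacian of the nine-dimensional wave fronts. Poisson's equation is locally solvable, so the solutions in this case are precisely
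\begin{equation}
\bs{g=g_0+H\,du^2}\,,\qquad F=du\wedge\varphi\,,\qquad \Delta H=-|\varphi|^2\,,
\label{wave}
\end{equation}
where $g_0$ is any Ricci-flat metric for which the null form $du$ and $du\wedge\varphi$ are parallel, with $i_k\varphi=0$. Waves of this kind were constructed in \cite{Hull,Mwaves}.

Suppose instead that an element of $\mathfrak h$ has a non-zero real eigenvalue. It is the sum of a boost and a commuting rotation. These act on forms with real and imaginary eigenvalues respectively, so the boost alone annihilates $F$. In an adapted null frame this means $\chi=\varphi=0$ in (\ref{nullframe}). The boost plane is then an eigenspace of the Ricci tensor with eigenvalue
\begin{equation}
\Lambda=-\tfrac13|\alpha|^2-\tfrac16|G|^2<0\,,
\end{equation}
while for transverse $v$
\begin{equation}
R_{ab}v^av^b-\Lambda|v|^2=\tfrac12|v\wedge\alpha|^2+\tfrac12|i_vG|^2\,.
\end{equation}
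So $\Lambda$ is the lowest eigenvalue, and every transverse vector in its eigenspace divides $\alpha$ and annihilates $G$. The Ricci tensor is parallel by (\ref{eom}), so this eigenspace is a factor:
\begin{equation}
\mathcal M=L_n\times\mathcal M_{11-n}\,,\qquad F=\nu\wedge\rho+G\,,\qquad n\geq2\,.
\end{equation}
Here $L_n$ is Einstein with volume form $\nu$, and $\rho,G$ are parallel forms on the Riemannian manifold $\mathcal M_{11-n}$, with $\rho=0$ if $n>4$. For $n\leq3$ the Einstein condition gives $L_n=AdS_n$.

The manifold $\mathcal M_{11-n}$ is the product of a Ricci-flat manifold $Y$ and irreducible Einstein manifolds of non-zero scalar curvature, which we call \emph{curved factors}. By Berger's theorem \cite{Besse} a curved factor is symmetric or has holonomy $SO(m)$, $U(m)$ or $Sp(2)Sp(1)$. Combining this with the table of invariant forms on symmetric spaces in \cite{FOF} gives table \ref{tab:hol}.

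\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
dim&Type&Degrees of parallel forms\\ \hline
2, 4, 6&K\"ahler&2, 4 (powers of $\omega$)\\
3&constant curvature&3\\
4&holonomy $SO(4)$&4\\
8&holonomy $U(4)$&2, 4\\
8&$G_{\mathbb C}(2,4)$ or its dual&2, 4, 4\\
8&quaternionic K\"ahler, not K\"ahler&4\\
8&$SU(3)$ or its dual&3\\
9&$SU(4)/SO(4)$ or its dual&4
\end{tabular}
\caption{The curved factors of dimension at most nine with a parallel form of degree between one and four. Only these degrees are shown.}
\label{tab:hol}
\end{table}

Our notation for forms is
\begin{itemize}
\item $\nu$ for the volume form of $L_n$, with $|\nu|^2=-1$,
\item $\sigma$ and $\tau$ for unit volume forms in two and three dimensions,
\item $\omega$ for a K\"ahler form and $\vartheta$ for a parallel unit one-form,
\item $\alpha^\pm$ for the self-dual and anti-self-dual parts of a two-form in four dimensions.
\end{itemize}
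Viewed as matrices, $\alpha^+$ and $\alpha^-$ commute, orthogonal forms of the same duality anticommute, and
\begin{equation}
T(\alpha)=\tfrac12|\alpha|^2\,\mathbf 1-2\alpha^+\alpha^-\,.
\label{T4}
\end{equation}
The matrix product identifies $\Lambda^+\otimes\Lambda^-$ with the traceless symmetric matrices.

\subsection{Solutions with flux on an exceptional factor}
We begin with flux on $L_4$, on $L_3$, or on a curved factor outside the first row of table \ref{tab:hol}.

\subsubsection*{Flux on $L_4$}
Here $\rho=f$ is a non-zero constant and $F\wedge F=0$ gives $G=0$. We obtain
\begin{equation}
\bs{\ul{L_4}\times X_7}\,,\qquad F=f\nu\,,
\label{sol2}
\end{equation}
with Einstein constants $-f^2/3$ and $f^2/6$.

\subsubsection*{Flux on $L_3$}
Now $\rho$ is a multiple of a parallel one-form $\vartheta$, and $F\wedge F=0$ gives $F=(f_0\nu+C)\wedge\vartheta$ with $i_\vartheta C=0$. The Einstein equation along $\vartheta$ says $|F|^2=0$, that is $|C|^2=f_0^2$. Along any $v\perp\vartheta$ in $Y$ it then says $i_vC=0$. So $C$ lives on curved factors of total dimension at most seven, and by table \ref{tab:hol} it is a combination of at most two volume forms $\tau_i$. The directions without flux are Ricci-flat, and we find
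\begin{equation}
\begin{gathered}
\bs{\ul{AdS_3\times S^3\times S^3\times\R}\times\R}\,,\qquad\bs{\ul{AdS_3\times S^3\times\R}\times Y_4}\,,\\
F=(f_0\nu+f_1\tau_1+f_2\tau_2)\wedge\vartheta\,,\qquad f_0^2=f_1^2+f_2^2\,.
\end{gathered}
\label{sol3}
\end{equation}
The Einstein constants are $-f_0^2/2$, $f_1^2/2$ and $f_2^2/2$, with $f_2=0$ in the second geometry. From now on either $\rho=0$ or $n=2$.

\subsubsection*{Flux on a curved factor of dimension three}
Up to scale $F=\tau\wedge\vartheta+F'$, where $F'$ has no legs on this factor. Then $F\wedge F=0$ gives $\vartheta\wedge F=0$, and as above $|F|^2=0$. Thus $n=2$ and $F=(\nu\wedge v+C)\wedge\vartheta$, with $v$ a parallel one-form, $v$ and $C$ orthogonal to $\vartheta$, and $|v|^2=|C|^2$. The Einstein equation along $v$ gives $|i_vC|^2=|v|^2|C|^2$, so $v\wedge C=0$. This is impossible because $C$ contains $\tau$.

\subsubsection*{Flux on a curved factor with holonomy $SO(4)$}
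The flux contains the volume form of this factor, and $F\wedge F=0$ removes all other terms. We get
\begin{equation}
\bs{L_7\times\ul{X_4}}\,,\qquad F=f\,\vol_X\,,
\label{sol1}
\end{equation}
with Einstein constants $-f^2/6$ and $f^2/3$. This is a solution whatever the holonomy of $X_4$.

\subsubsection*{Flux on a curved factor of dimension eight or nine}
On the eight-dimensional factors a non-zero parallel four-form has non-zero square. If the form is unique, this holds because it is an eigenform of the Hodge star. For $G_{\mathbb C}(2,4)$ and its dual it holds because the intersection form of the Grassmannian is definite. So $F$ has no term with four legs on the factor. The remaining directions must then be $AdS_2\times\R$, with $F\propto\nu\wedge\omega$ or $F\propto C\wedge\vartheta$ for the three-form $C$ in the table. In both cases the Einstein equation along $\R$ fails.

In nine dimensions $F$ is the invariant four-form. Its square vanishes, being dual to a parallel one-form. The Einstein constants are $-|F|^2/6$ and $|F|^2/18$, so the solution is
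\begin{equation}
\bs{AdS_2\times\ul{SU(4)/SO(4)}}\,.
\label{sol4}
\end{equation}

\subsection{Remaining solutions: flux on at most eight directions}
In all remaining cases the curved factors with flux are K\"ahler and enter $F$ through powers of their K\"ahler forms. Split off the kernel $Z$ of $F$. It is Einstein with constant $-|F|^2/6$ and contains $L_n$ if $\rho=0$. From now on $Y$ denotes only the Ricci-flat part of the complement, so that \emph{$F$ has no kernel on $Y$}. Let $p=\dim Y$.

At a point, write each K\"ahler form as a sum of area forms $\sigma_i$ of orthogonal planes, as was done for $\mathbb{CP}^2$ in \cite{Wulff}. If $\rho\neq0$ include $\sigma_0=\nu$ among them, and set $\epsilon_i=|\sigma_i|^2=\pm1$. Then
\begin{equation}
F=\sum_{i<j}f_{ij}\,\sigma_i\wedge\sigma_j+\sum_i\sigma_i\wedge\alpha_i+\gamma\,,
\end{equation}
with $f_{ij}=f_{ji}$ and with $\alpha_i,\gamma$ parallel forms on $Y$. The equation $F\wedge F=0$ says that $\alpha_i\wedge\gamma=\gamma\wedge\gamma=0$ and, for distinct indices,
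\begin{gather}
f_{ij}f_{lm}+f_{il}f_{jm}+f_{im}f_{jl}=0\,,\label{FF1}\\
f_{ij}\alpha_l+f_{il}\alpha_j+f_{jl}\alpha_i=0\,,\qquad \alpha_i\wedge\alpha_j+f_{ij}\gamma=0\,.\label{FF2}
\end{gather}
The mixed components of the Einstein equation hold automatically, because $F$ is invariant under the rotations or boosts of each plane. The others fix the Einstein constant $\lambda_i$ along plane $i$ and constrain the forms on $Y$:
\begin{gather}
\lambda_i=\tfrac12\epsilon_i\Big(\sum_{j\neq i}\epsilon_jf_{ij}^2+|\alpha_i|^2\Big)-\tfrac16|F|^2\,,\label{lambda}\\
\sum_i\epsilon_iT(\alpha_i)+T(\gamma)=\tfrac13|F|^2\,\mathbf 1\,.\label{EY}
\end{gather}
Put $\Phi=\sum_{i<j}\epsilon_i\epsilon_jf_{ij}^2$, so that $|F|^2=\Phi+\sum_i\epsilon_i|\alpha_i|^2+|\gamma|^2$. The trace of (\ref{EY}) becomes
\begin{equation}
\Phi=|\gamma|^2+\big(1-\tfrac p6\big)|F|^2\,.
\label{trace}
\end{equation}
For $p=4$ we write $\gamma=c\,\vol_Y$. By (\ref{T4}), equation (\ref{EY}) is then equivalent to
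\begin{equation}
\sum_i\epsilon_i\,\alpha_i^+\otimes\alpha_i^-=0\,,\qquad\sum_i\epsilon_i|\alpha_i|^2=2\Phi-4c^2\,.
\label{four}
\end{equation}

Appendix \ref{app} shows that $p$ is even. The number $r$ of directions with flux is therefore even. We treat $r\leq8$ here and $r=10$ in the next subsection.

Say that a solution has \emph{K\"ahler type} if $Y$ is also a product of K\"ahler manifolds and $\alpha_i,\gamma$ are polynomials in their K\"ahler forms. We can then split $Y$ into planes as well. This is automatic for $p=0,2$. If $p=8$ then $F=\gamma$, which contradicts (\ref{trace}). If $p=6$ there is at most one plane, so (\ref{trace}) gives $\gamma=0$. Then $F=\sigma\wedge\alpha$ with $T(\alpha)\propto\mathbf 1$, so $\alpha$ is a multiple of a K\"ahler form and we have K\"ahler type.

If $p=4$ there are at most two planes. Some $\alpha_i$ is non-zero, since otherwise (\ref{FF2}) gives $F=\gamma$, contradicting (\ref{trace}). Suppose the $\alpha_i^+$ span at most a line, and likewise the $\alpha_i^-$. If only one duality occurs, $Y$ is K\"ahler. If both occur, $Y$ is a product of two flat planes. Either way we have K\"ahler type. The only other possibility, after choosing the orientation, is that there are two planes and the two $\alpha_i^+$ are independent.

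\subsubsection*{K\"ahler type solutions}
For $r=4$ we recover (\ref{sol2}) and (\ref{sol1}). For $r=6,8$ we get
\begin{equation}
\begin{gathered}
\bs{L_5\times\ul{K_6}}\,,\qquad\bs{AdS_3\times\ul{K_8}}\,,\qquad\bs{\ul{AdS_2\times K_4}\times X_5}\,,\qquad\bs{\ul{AdS_2\times K_6}\times X_3}\,,\\
F=\sum_{i<j}f_{ij}\,\sigma_i\wedge\sigma_j\,.
\end{gathered}
\label{sol56}
\end{equation}
Here $F$ is a quadratic polynomial in the K\"ahler forms of the factors of $K$ and, in the last two cases, $\nu$. It is unconstrained for $r=6$ and obeys the single equation (\ref{FF1}) for $r=8$. Any K\"ahler--Einstein factors with the Einstein constants (\ref{lambda}), taken with $\alpha_i=0$, may be used.

\subsubsection*{Hyperk\"ahler solutions}
If the two $\alpha_i^+$ are independent, (\ref{four}) gives $\alpha_i^-=0$. So $Y$ has two independent parallel self-dual forms and is a $CY_2$. What is left of (\ref{FF2}) and (\ref{four}) are two scalar conditions. Without flux on AdS we find
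\begin{equation}
\begin{gathered}
\bs{AdS_3\times\ul{S^2\times S^2\times CY_2}}\,,\qquad F=f\sigma_1\wedge\sigma_2+\sigma_1\wedge\alpha_1+\sigma_2\wedge\alpha_2+c\,\vol_Y\,,\\
\langle\alpha_1,\alpha_2\rangle=-fc\,,\qquad|\alpha_1|^2+|\alpha_2|^2=2f^2-4c^2\,,
\end{gathered}
\label{sol7}
\end{equation}
with Einstein constants $\frac12(c^2-f^2)$ and $\frac12(|\alpha_i|^2+c^2)$. With flux on AdS we find
\begin{equation}
\begin{gathered}
\bs{\ul{AdS_2\times S^2\times CY_2}\times S^3(\R^3)}\,,\qquad F=f\nu\wedge\sigma_1+\nu\wedge\alpha_0+\sigma_1\wedge\alpha_1+c\,\vol_Y\,,\\
\langle\alpha_0,\alpha_1\rangle=-fc\,,\qquad|\alpha_0|^2-|\alpha_1|^2=2f^2+4c^2\,.
\end{gathered}
\label{sol8}
\end{equation}
The Einstein constants are $\frac12(c^2-|\alpha_0|^2)$, $\frac12(|\alpha_1|^2+c^2)$, $0$ and $\frac12(f^2+c^2)$, so the last factor is flat exactly when $f=c=0$.

\subsection{Remaining solutions: flux on ten directions}
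Now $Z$ is a flat spacelike line. Hence $|F|^2=0$ and $\nu$ is one of the planes.

For $p=8$, (\ref{trace}) gives $F=\nu\wedge\alpha_0$, which has $|F|^2\neq0$. For $p=6$ it reads $-f_{01}^2=|\gamma|^2$, so both sides vanish. Then $T(\alpha_0)=T(\alpha_1)$, and $\alpha_0$ is non-degenerate since $F$ has no kernel on $Y$. In six dimensions, wedging with a non-degenerate two-form is injective on two-forms. So $\alpha_0\wedge\alpha_1=0$ gives $\alpha_1=0$, a contradiction. This leaves $p\leq4$.

\subsubsection*{$p=0,2$}
There are five planes, all carrying flux and subject to (\ref{FF1}). We distinguish cases by how many of the $f_{0i}$ are non-zero. Equation (\ref{FF1}) is preserved by $f_{ij}\to t_it_jf_{ij}$, so in solving it we may set the non-zero ones equal to 1.

If all four are non-zero, the equations involving the index 0 give $f_{12}=f_{34}$, $f_{13}=f_{24}$ and $f_{14}=f_{23}$. The last equation is then a sum of squares, so these all vanish and $|F|^2\neq0$. If only $f_{04}$ vanishes, then $f_{i4}+f_{j4}=0$ for distinct $i,j\in\{1,2,3\}$, and plane 4 has no flux. If exactly $f_{03}$ and $f_{04}$ vanish, we get $f_{34}=0$, $f_{23}=-f_{13}$, $f_{24}=-f_{14}$ and $f_{13}f_{14}=0$, so plane 3 or 4 has no flux.

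Thus only one is non-zero, say $f_{04}$. Then $f_{12}=f_{13}=f_{23}=0$, so $\sigma_4$ divides $F$ and $\lambda_4=\frac13|F|^2=0$. The solution is
\begin{equation}
\bs{\ul{AdS_2\times K_6\times\R^2}\times\R}\,,\qquad F=\Big(f_0\nu+\sum_{i=1}^3f_i\sigma_i\Big)\wedge\vartheta^1\wedge\vartheta^2\,,\qquad f_0^2=\sum_{i=1}^3f_i^2\,.
\label{sol9}
\end{equation}
Here $\sum f_i\sigma_i$ is a combination of the K\"ahler forms of $K_6$, and $\lambda_i=\frac12\epsilon_if_i^2\neq0$.

\subsubsection*{$p=4$}
There are three planes, and (\ref{trace}) and (\ref{four}) give
\begin{equation}
f_{12}^2=f_{01}^2+f_{02}^2+c^2\,,\qquad|\alpha_0|^2=|\alpha_1|^2+|\alpha_2|^2+2c^2\,.
\end{equation}
Suppose $f_{12}\neq0$. By (\ref{FF2}), $\alpha_0=-u_1\alpha_1-u_2\alpha_2$ with $u=(f_{02},f_{01})/f_{12}$ and $|u|\leq1$. The Cauchy--Schwarz inequality then forces $c=0$, $|u|=1$ and $\alpha_i=-u_i\alpha_0$. Now $\alpha_0\wedge\alpha_i=0$ makes $\alpha_0$ degenerate, so $F$ has a kernel on $Y$, which is excluded. Therefore $c$ and all $f_{ij}$ vanish. All three $\alpha_i$ are then non-zero, and $\alpha_0$ is non-degenerate because $T(\alpha_0)=T(\alpha_1)+T(\alpha_2)$.

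Introduce the Gram matrices $P_{ij}=\langle\alpha_i^+,\alpha_j^+\rangle$ and $Q_{ij}=\langle\alpha_i^-,\alpha_j^-\rangle$, and let $\epsilon=\mathrm{diag}(-1,1,1)$. Equations (\ref{FF2}) and (\ref{four}) imply
\begin{equation}
P-Q=\mathrm{diag}(\delta_0,\delta_1,\delta_2)\,,\qquad P\epsilon Q=0\,,
\end{equation}
for some $\delta_i$ with $\delta_0\neq0$. Since $(P-Q)\epsilon Q=-Q\epsilon Q$ is symmetric, $Q_{ij}\neq0$ implies $\delta_i^2=\delta_j^2$. Put $x_i=|\alpha_i^+||\alpha_i^-|$, so that $|\alpha_i|^2=(\delta_i^2+4x_i^2)^{1/2}$. The diagonal entries of $P\epsilon Q=0$ are
\begin{equation}
x_0^2=Q_{01}^2+Q_{02}^2\,,\qquad x_j^2+Q_{12}^2=Q_{0j}^2\quad(j=1,2)\,.
\label{diag}
\end{equation}

Let $J$ be the set of $j\in\{1,2\}$ with $Q_{0j}\neq0$, and suppose it is not empty. From $Q_{0j}^2=P_{0j}Q_{0j}\leq x_0x_j$ we get $x_0\leq\sum_Jx_j$. The triangle inequality gives
\begin{equation}
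\sum_{j\in J}|\alpha_j|^2\geq\big(|J|^2\delta_0^2+4x_0^2\big)^{1/2}\geq|\alpha_0|^2=|\alpha_1|^2+|\alpha_2|^2\,.
\end{equation}
For $|J|=2$ the second inequality is strict, and for $|J|=1$ one $\alpha_j$ would vanish. So $J$ is empty, and (\ref{diag}) shows that the $\alpha_i$ are mutually orthogonal and each has definite duality. The solution is
\begin{equation}
\begin{gathered}
\bs{\ul{AdS_2\times S^2\times S^2\times CY_2}\times\R}\,,\qquad F=\nu\wedge\alpha_0+\sigma_1\wedge\alpha_1+\sigma_2\wedge\alpha_2\,,\\
|\alpha_0|^2=|\alpha_1|^2+|\alpha_2|^2\,,\qquad\lambda_i=\tfrac12\epsilon_i|\alpha_i|^2\,.
\end{gathered}
\label{sol10}
\end{equation}
Orient $Y$ so that $\alpha_0$ is self-dual. The dualities of $\alpha_1,\alpha_2$ label three inequivalent branches, $(+,+)$, $(+,-)$ and $(-,-)$. In the last two both dualities occur, so $Y$ is flat. Up to scale and isometry, the only parameter in the flux on each branch is the ratio of the two sphere radii.

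In every case the conditions we have displayed are also sufficient for (\ref{eom}). This completes the classification.

\section{Supersymmetry analysis}\label{sec:susy}
With $\Fs=\frac1{4!}F_{abcd}\Gamma^{abcd}$, the Killing spinor equation is
\begin{equation}
(\nabla_a+G_a)\xi=0\,,\qquad G_a=\tfrac18\Fs\Gamma_a-\tfrac1{24}\Gamma_a\Fs=\tfrac1{12}\Gamma_a(\Fs-3\Fs_a)\,.
\end{equation}
The last expression holds in an orthonormal frame, with no sum, and $\Fs_a$ collects the terms with a leg along $a$. We write $N$ for the number of solutions. Since $F$ is parallel, the curvature of this connection is
\begin{equation}
U_{ab}=\tfrac14R_{abcd}\Gamma^{cd}+[G_a,G_b]\,,
\end{equation}
and the field equations imply $\Gamma^bU_{ab}=0$ \cite{GP}.

Every solution in table \ref{tab:all} has a factor $Z$ without flux. For $z$ along $Z$ and $b$ orthogonal to $Z$ the Riemann tensor drops out of $U_{zb}\xi=0$. The corresponding conditions of \cite{Wulff} therefore hold for arbitrary curvature. With $\Fs'=\Fs-\Fs_b$ they read
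\begin{equation}
\big(2\Fs'^2-\Fs'\Fs_b-3\Fs_b\Fs'\big)\xi=0\,.
\label{S1}
\end{equation}
Equivalently $(3\tilde F^2+2\tilde F\Fs-\Fs^2)\xi=0$, where $\tilde F=\Gamma_b^{-1}\Fs\Gamma_b$. Because $F\wedge F=0$, the difference $\Fs^2-|F|^2$ is a four-form. Conjugating a four-form by $\Gamma_b$ and summing over the $r$ directions with flux multiplies it by $r-8$. Hence, as in \cite{Wulff},
\begin{equation}
\big((10-r)\Fs^2-6|F|^2\big)\xi=0\,.
\label{S2}
\end{equation}

For existence we use the following criterion. \emph{Suppose spacetime is a product of a manifold $Y$ and factors of dimension at most three. Let $W$ be a parallel subbundle of spinors preserved by all $G_a$. Suppose that the holonomy algebra of $Y$ and the $G_a$ along $Y$ annihilate $W$, and that the $G_a$ of different factors commute on $W$. Then $W$ is spanned by Killing spinors.} Indeed, $U_{ab}$ vanishes on $W$ unless $a,b$ lie in the same low-dimensional factor. For $\xi\in W$ the spinors $u_{ab}=\Gamma^a\Gamma^bU_{ab}\xi$ (no sum) are symmetric in $a,b$ and satisfy $\sum_{b\neq a}u_{ab}=0$ within that factor. In at most three dimensions this forces $u_{ab}=0$, so the connection is flat on $W$.

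\subsection{Commuting terms in $\Fs$}
\subsubsection*{Families 1 and 2}
Write the complexified spinors as a tensor product, with $\Gamma_b=\gamma_b\otimes1$ on the four-dimensional factor and $\Gamma_z=\gamma_*\otimes\gamma_z$ on the other. Then $\Fs\propto\gamma_*\otimes1$, so $G_b\propto\gamma_b\gamma_*\otimes1$ and $G_z\propto1\otimes\gamma_z$. The connection is a tensor product of geometric Killing spinor connections on $L$ and $X$. If these have $N_L$ and $N_X$ complex solutions, then $N=N_LN_X$, as is familiar from \cite{DNP}.

\subsubsection*{Families 5, 6 and 9}
The terms $f_{ij}\slashed\sigma_i\slashed\sigma_j$ commute. Let $b_{ij}$ be their eigenvalues on a common eigenvector occurring in $\xi$. They are imaginary if one of the two planes is $\nu$ and real otherwise, and they obey (\ref{FF1}). Label the planes $1,\ldots,d$, where $d=3,4,5$, and put $b_i=\sum_jb_{ij}$ and $b=\frac12\sum_ib_i$. Condition (\ref{S1}) becomes
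\begin{equation}
(b-b_i)(b-3b_i)=0\,,\qquad i=1,\ldots,d\,.
\end{equation}

If $b=0$ then all $b_i$ vanish. For $d=3$, and for family 9, this gives $F=0$. For $d=4$ it gives $b_{12}=b_{34}$, $b_{13}=b_{24}$ and $b_{14}=b_{23}$. With flux on AdS each of these equates a real and an imaginary number. Without it, (\ref{FF1}) is a sum of real squares. Again $F=0$.

So $b\neq0$. If $m$ of the $b_i$ equal $b$ and the rest equal $b/3$, then $\sum b_i=2b$ gives $2m+d=6$. Hence $d=4$ and $m=1$. Taking $b_1=b$ we get
\begin{equation}
b_{23}+b_{24}+b_{34}=0\,,\qquad b_{1i}=\tfrac13b+b_{jl}\quad\text{for }\{i,j,l\}=\{2,3,4\}\,,
\end{equation}
and (\ref{FF1}) becomes $b_{23}^2+b_{24}^2+b_{34}^2=0$. If these three numbers are real, they vanish. Otherwise one is real and two are imaginary. The linear relation then removes the real one and the quadratic relation the other two. Thus $b_{12}=b_{13}=b_{14}\neq0$, which requires planes 2, 3 and 4 to be spacelike.

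After orienting these planes, $F=f\sigma_1\wedge\omega$ with $\omega=\sigma_2+\sigma_3+\sigma_4$. The Einstein constants are $\epsilon_1f^2$ on plane 1, zero on the other planes and $-\frac12\epsilon_1f^2$ on $Z$. The geometry is therefore $AdS_3\times S^2\times CY_3$ or $AdS_2\times CY_3\times S^3$, and $\xi$ lies in the rank 8 bundle $W$ of $SU(3)$ singlets, on which $\slashed\sigma_2=\slashed\sigma_3=\slashed\sigma_4$. On $W$ we have $G_y=0$ along $CY_3$, $G_a=-\frac16\Gamma_a\Fs$ along plane 1 and $G_z=\frac1{12}\Gamma_z\Fs$. The last two preserve $W$ and commute, so $N=8$.

\subsection{Non-commuting terms in $\Fs$}
When there is a four-dimensional Ricci-flat factor we split the spinors as $S^+\oplus S^-$, with $\vol_Y$ acting as $\mp1$ on $S^\pm$. Self-dual forms annihilate $S^-$ and obey $\{\slashed\alpha,\slashed\beta\}=-4\langle\alpha,\beta\rangle$ on $S^+$. The same holds for anti-self-dual forms with $S^\pm$ exchanged. If two independent self-dual forms are parallel, the holonomy acts trivially on $S^+$.

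\subsubsection*{Family 4}
This is a symmetric space, for which $\Fs^2=|F|^2$ was computed in \cite{Wulff}. That contradicts (\ref{S2}) with $r=9$, so $N=0$.

\subsubsection*{Families 7 and 8 with $(f,c)\neq(0,0)$}
Call the two planes $i,j$ and set $t=f\slashed\sigma_i\slashed\sigma_j$, $A_i=\slashed\sigma_i\slashed\alpha_i$ and $A=A_i+A_j$. The operator $t$ commutes with $A_i$ and $A_j$, so we may replace it by an eigenvalue. We have $|F|^2=3(t^2-c^2)\neq0$.

On $S^-$ we have $\Fs=t+c$. Condition (\ref{S1}) along a plane gives $c(c-2t)=0$, and (\ref{S2}) gives $(t+c)^2=9(t^2-c^2)$. Together they imply $t=c=0$. So $\xi\in S^+$, where the constraints in (\ref{sol7}) and (\ref{sol8}) give
\begin{equation}
\Fs=t-c+A\,,\qquad A^2=4(t+2c)(t-c)\,.
\end{equation}
Now (\ref{S2}) becomes $A\xi=(2t+c)\xi$. Squaring this gives $c=0$. Then $A_i$ and $A_j$ anticommute, and $\xi$ lies in the bundle $W\subset S^+$ on which $A=2t$. This has rank 8 because $A/2t$ is a traceless involution.

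Since $\Fs=3t$ on $W$ and $\Fs=t$ on $S^-$, we find on $W$
\begin{equation}
G_y=0\,,\qquad G_z=\tfrac14\Gamma_zt\,,\qquad G_a=-\tfrac14\Gamma_aA_i\quad(a\text{ in plane }i)\,.
\end{equation}
Here $\Gamma_a$ anticommutes with $t$ and $A_i$ and commutes with $A_j$. It follows that $\Gamma_aA_i$ anticommutes with $A-2t$, and so preserves $W$. It also follows that the $G$'s of different factors commute. Hence $N=8$ if $c=0$, and $N=0$ otherwise.

\subsubsection*{Families 3 and 10, and family 8 with $f=c=0$}
Here $\Fs=\sum_iA_i$ is a sum of two or three anticommuting terms, one for AdS ($i=0$) and one for each sphere. Condition (\ref{S1}) along factor $i$ becomes $(\Fs-A_i)\Fs\xi=0$. Summing over $i$ shows that
\begin{equation}
\Fs^2\xi=0\,,\qquad A_i\Fs\xi=0\,.
\label{nil}
\end{equation}
In family 3, $A_0$ is invertible, so $\xi\in W=\ker\Fs$.

In families 8 and 10, $\Fs^2=2\sum\epsilon_i|\alpha_i|^2$ on $S^\pm$, where the sum is over the forms of the corresponding duality. On the branches $(+,-)$ and $(-,-)$ both sums are non-zero, so $N=0$. In the other cases $\Fs$ vanishes on $S^-$. There $U_{01}$ reduces to the invertible curvature term of $AdS_2$, so $\xi\in S^+$. Since $A_0$ is invertible on $S^+$, (\ref{nil}) gives $\xi\in W=S^+\cap\ker\Fs$.

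In the surviving cases $\Fs^2=0$. Where $A_0$ is invertible we can therefore write $\Fs=A_0(1+I)$, with $I$ an involution anticommuting with $A_0$. So $W$ has rank 16 in family 3 and rank 8 in the others. On $W$ we have $G_a=-\frac14\Gamma_aA_i$ along factor $i$, and $G_a=0$ along the Ricci-flat directions. The $\Gamma_aA_i$ anticommute with $\Fs$, and those of different factors commute.

The criterion gives $N=\mathrm{rank}\,W$, except for $AdS_3\times S^3\times\R\times Y_4$, where the holonomy of $Y_4$ can act on $W$. In that case Killing spinors are parallel along $Y_4$, and we apply the criterion to the invariant part of $W$. Each chirality contributes 8 to the rank of $W$. So $N=16,8,0$ for holonomy $1$, $SU(2)$, $SO(4)$, which are the only possibilities for a Ricci-flat four-manifold.

\subsection{Waves}
Here $\Fs=\slashed k\slashed\varphi=-\slashed\varphi\slashed k$, and $\slashed\varphi$ is a parallel endomorphism of the rank 16 bundle $\ker\slashed k$. On this bundle $G_a=-\frac14k_a\slashed\varphi$. Its Killing spinors are therefore $e^{u\slashed\varphi/4}\xi_0$ with $\xi_0$ parallel, and we call their number $N_0$.

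For an arbitrary Killing spinor $\xi$, the spinor $\eta=\slashed k\xi$ obeys $\nabla_a\eta=-\frac1{12}k_a\slashed\varphi\eta$. Thus $e^{u\slashed\varphi/12}\eta$ is a parallel section of $\ker\slashed k$, and
\begin{equation}
N_0\leq N\leq2N_0\,.
\end{equation}
If $\xi_0$ is any non-zero parallel spinor, then $\xi_0$ or $\slashed k\xi_0$ is a non-zero parallel section of $\ker\slashed k$. So a wave is supersymmetric if and only if its metric has a parallel spinor. We do not determine $N$ within this range; for plane waves see \cite{GH,Michelson}.

\subsection{More than sixteen supersymmetries}
A non-zero element $B$ of $\mathfrak{so}(n)$ or $\mathfrak{so}(1,n-1)$ annihilates at most half of the Dirac spinors. To see this, note that the image of $B$ has dimension at least two and so is not totally null. We can therefore choose $v$ such that neither $v$ nor $Bv$ is null. Then $[\slashed B,\slashed v]$ is invertible, so $\ker\slashed B$ and $\slashed v\ker\slashed B$ intersect trivially.

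Now let $N>16$. If $F=0$, this observation shows that spacetime is flat. In families 1 and 2, each factor must have more than half the maximal number of Killing spinors. The curvature of its Killing spinor connection is its Weyl tensor, which therefore vanishes. This gives $AdS_7\times S^4$ or $AdS_4\times S^7$. Families 3--10 have $N\leq16$. For a wave we need $N_0>8$. The holonomy algebra acts on $\ker\slashed k$ through its projection to $\mathfrak{so}(9)$, which must then be zero. So the bundle $k^\perp/k$ is flat and the solution is a pp-wave.

\appendix
\section{No flux on an odd number of Ricci-flat directions}\label{app}
We show that (\ref{FF2}) and (\ref{EY}) have no solution with $p$ odd and $F$ without kernel on $Y$. Adding planes without flux, we may assume that there are $(11-p)/2$ planes, with plane 0 Lorentzian. As in appendix C of \cite{Wulff}, we use the trace equation and the fact that a two-form in odd dimension has a kernel. Evaluating (\ref{EY}) on a unit vector $v\in\ker\alpha_0$ gives
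\begin{equation}
\tfrac13|F|^2=\sum_{i>0}|i_v\alpha_i|^2+|i_v\gamma|^2>0\,.
\end{equation}
This is already impossible for $p=1$, where all $\alpha_i$ and $\gamma$ vanish.

\medskip\noindent$\bs{p=9.}$ Equation (\ref{trace}) gives $|F|^2=2|\gamma|^2$, whereas $0<|F|^2=|\gamma|^2-|\alpha_0|^2$.

\medskip\noindent$\bs{p=7.}$ Equation (\ref{trace}) gives $|F|^2=6(f_{01}^2+|\gamma|^2)$.\footnote{This relation appears with the opposite sign in appendix C of \cite{Wulff}. The argument given there depends on that sign, but its conclusion is correct.} Evaluating (\ref{EY}) on a unit vector in the kernel of $\alpha_1$ gives $\frac13|F|^2\leq|\gamma|^2\leq\frac16|F|^2$, a contradiction.

\medskip\noindent$\bs{p=3.}$ Here $\gamma=0$. In terms of the vectors $a_i=*\alpha_i$, equation (\ref{EY}) reads $\sum_i\epsilon_i\,a_i\otimes a_i=\frac16|F|^2\,\mathbf 1$. So $a_1,a_2,a_3$ are independent, and (\ref{FF2}) gives $f_{12}=f_{13}=f_{23}=0$. Then $\Phi\leq0$, contradicting (\ref{trace}).

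\medskip\noindent$\bs{p=5.}$ By (\ref{trace}), $f_{12}^2>f_{01}^2+f_{02}^2$. So (\ref{FF2}) gives $\alpha_0=-u_1\alpha_1-u_2\alpha_2$ with $|u|<1$. Choose a unit vector $e$ with $i_e\gamma=0$, and let $\equiv$ denote equality of four-forms modulo $*e$. The second equation in (\ref{FF2}) gives
\begin{equation}
\alpha_1\wedge\alpha_2\equiv u_1\,\alpha_1\wedge\alpha_1\equiv u_2\,\alpha_2\wedge\alpha_2\equiv0\,.
\end{equation}
The matrix $\delta_{ij}-u_iu_j$ is positive definite, so $\sum_i\epsilon_iT(\alpha_i)=T(\beta_1)+T(\beta_2)$ for two linear combinations $\beta_i$ of $\alpha_1,\alpha_2$. If $u_1u_2=0$ we can take $\beta_i\propto\alpha_i$. Otherwise all products of $\alpha_1$ and $\alpha_2$ are $\equiv0$. In both cases $\beta_1\wedge\beta_2\equiv0$.

Write $\beta_i=a_i+x_i\wedge e$, where the two-forms $a_i$ and the vectors $x_i$ lie in the four-dimensional space $e^\perp$. The last relation and (\ref{EY}) imply
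\begin{equation}
a_1\wedge x_2+a_2\wedge x_1=0\,,\qquad|x_1|^2+|x_2|^2=\tfrac13|F|^2\,,\qquad\sum_{i=1}^2\big(T(a_i)+x_i\otimes x_i\big)\propto\mathbf 1\,.
\label{five}
\end{equation}
Let $\Pi\subset e^\perp$ be a plane containing $x_1$ and $x_2$. Let $y_i$ and $z_i$ be the components of $a_i$ along the area forms of $\Pi$ and of its complement $\Pi^\perp$ in $e^\perp$. Subtracting the traces of the third equation over these two planes gives
\begin{equation}
|x_1|^2+|x_2|^2+2(y_1^2+y_2^2)=2(z_1^2+z_2^2)\,,
\end{equation}
so $(z_1,z_2)\neq0$. The first equation in (\ref{five}) contains $z_1x_2+z_2x_1=0$. Hence $M=\sum_ix_i\otimes x_i$ has rank one, and its traceless part has eigenvalues proportional to $(3,-1,-1,-1)$.

On the other hand, by (\ref{T4}) and (\ref{five}) the traceless part of $M$ is $2(a_1^+a_1^-+a_2^+a_2^-)$. This anticommutes with any non-zero self-dual form orthogonal to $a_1^+$ and $a_2^+$. Such a form exists and is an invertible matrix, so the spectrum is symmetric about zero. This contradiction finishes the proof.

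\begin{thebibliography}{99}
\bibitem{CJS} E.~Cremmer, B.~Julia and J.~Scherk, Phys. Lett. B76 (1978) 409.
\bibitem{FR} P.~G.~O.~Freund and M.~A.~Rubin, Phys. Lett. B97 (1980) 233.
\bibitem{DNP} M.~J.~Duff, B.~E.~W.~Nilsson and C.~N.~Pope, \emph{Kaluza--Klein supergravity}, Phys. Rept. 130 (1986) 1.
\bibitem{Dolan} B.~P.~Dolan, \emph{The K\"ahler 2-form in $D=11$ supergravity}, Class. Quant. Grav. 2 (1985) 309.
\bibitem{PvN} C.~N.~Pope and P.~van Nieuwenhuizen, \emph{Compactifications of $d=11$ supergravity on K\"ahler manifolds}, Commun. Math. Phys. 122 (1989) 281.
\bibitem{MTV} V.~Menet, A.~Tomasiello and V.~Van Hemelryck, \emph{Non-supersymmetric M-theory vacua and dark bubbles}, arXiv:2610.08939.
\bibitem{BPS} H.~J.~Boonstra, B.~Peeters and K.~Skenderis, \emph{Brane intersections, anti-de Sitter spacetimes and dual superconformal theories}, hep-th/9803231.
\bibitem{FP} J.~Figueroa-O'Farrill and G.~Papadopoulos, \emph{Maximally supersymmetric solutions of ten- and eleven-dimensional supergravities}, hep-th/0211089.
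\bibitem{FOF} J.~Figueroa-O'Farrill, \emph{Symmetric M-theory backgrounds}, arXiv:1112.4967.
\bibitem{Wulff} L.~Wulff, \emph{All symmetric space solutions of eleven-dimensional supergravity}, arXiv:1611.06139.
\bibitem{HL} N.~Hustler and A.~Lischewski, \emph{(M-theory-)Killing spinors on symmetric spaces}, arXiv:1503.05350.
\bibitem{FH} J.~Figueroa-O'Farrill and N.~Hustler, \emph{Symmetric backgrounds of type IIB supergravity}, arXiv:1209.4884.
\bibitem{WulffII} L.~Wulff, \emph{All symmetric $AdS_{n>2}$ solutions of type II supergravity}, arXiv:1706.02118.
\bibitem{ACT} D.~Alekseevsky, I.~Chrysikos and A.~Taghavi-Chabert, \emph{Decomposable $(4,7)$ solutions in eleven-dimensional supergravity}, arXiv:1802.00248.
\bibitem{CG} I.~Chrysikos and A.~Galaev, \emph{Decomposable $(6,5)$-solutions in eleven-dimensional supergravity}, arXiv:1912.04126.
\bibitem{CCS} H.~Chi, I.~Chrysikos and E.~Schneider, \emph{Decomposable $(5,6)$-solutions in eleven-dimensional supergravity}, arXiv:2110.10084.
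\bibitem{Englert} F.~Englert, Phys. Lett. B119 (1982) 339.
\bibitem{Kelekci} \"O.~Kelekci, Y.~Lozano, J.~Montero, E.~\'O~Colg\'ain and M.~Park, \emph{Large superconformal near-horizons from M-theory}, arXiv:1602.02802.
\bibitem{BGS} E.~Di Bella, W.~A.~de Graaf and A.~Santi, \emph{Some rigidity results for supergravity backgrounds in 11 dimensions}, arXiv:2603.19923.
\bibitem{Wu} H.~Wu, \emph{On the de Rham decomposition theorem}, Illinois J. Math. 8 (1964) 291.
\bibitem{DO} A.~J.~Di Scala and C.~Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001) 199.
\bibitem{Hull} C.~M.~Hull, \emph{Exact pp wave solutions of eleven-dimensional supergravity}, Phys. Lett. B139 (1984) 39.
\bibitem{Mwaves} J.~Figueroa-O'Farrill, \emph{Breaking the M-waves}, hep-th/9904124.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987), chapter 10.
\bibitem{GP} J.~P.~Gauntlett and S.~Pakis, \emph{The geometry of $D=11$ Killing spinors}, hep-th/0212008.
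\bibitem{GH} J.~P.~Gauntlett and C.~M.~Hull, \emph{pp-waves in 11 dimensions with extra supersymmetry}, hep-th/0203255.
\bibitem{Michelson} J.~Michelson, \emph{A pp-wave with 26 supercharges}, hep-th/0206204.
\end{thebibliography}

\end{document}
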